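# Sharp scalar curvature bounds, rigidity and existence for proper actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Hochs and Mathai showed that the equivariant index of a cocompact separating hypersurface obstructs complete invariant metrics whose scalar curvature is nonnegative everywhere and positive near the hypersurface. We prove a sharp quantitative obstruction in every codimension, in real K-theory, and without completeness. The bound is given by the first Dirichlet eigenvalue of a convex domain. We also replace the positivity hypothesis by a splitting theorem, and remove the bounded geometry and compactness hypotheses from their existence theorem.

## 1. Introduction

Let $G$ be a second countable locally compact group, and let $A$ be its maximal real group $C^*$-algebra. A *spin $G$-manifold* is a Riemannian manifold without boundary, with a proper isometric $G$-action and an equivariant spin structure. It need not be complete or connected. An invariant map is *$G$-proper* if preimages of compact sets are cocompact.

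The Clifford-linear Dirac operator of a cocompact spin $G$-manifold $H$ has an index
$$\alpha_G(H)\in KO_{\dim H}(A).$$
The complex indices used in [GHM], maximal or reduced, are images of this class.

We write $M=M_-\cup_H M_+$ when $M$ is the union of two closed invariant domains meeting exactly in their common boundary $H$.

### 1.1 Previously known results

The main obstruction theorem of Guo, Hochs and Mathai is the following.

> **[GHM, Theorem 1.2].** Let $M=M_-\cup_HM_+$ be a complete spin $G$-manifold with $H$ cocompact. If $\mathrm{scal}\ge0$ on $M$ and $\mathrm{scal}>0$ near $H$, then the complex equivariant index of $H$ vanishes.

For **free actions of discrete groups**, this goes back to Cecchini [C1], and considerably more is now known.

* Cecchini [C2] and Zeidler [Z1, Z2] proved Gromov's sharp band inequality $\inf\mathrm{scal}\le\frac{4(n-1)}n\pi^2/d^2$, for bands of width $d$ over manifolds with nonzero real Rosenberg index. Cecchini and Zeidler [CZ] added mean curvature and rigidity statements.
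* Wang, Xie and Yu [WXY] proved Gromov's cube inequality $\inf\mathrm{scal}\le\frac{4(n-1)}n\sum_i\pi^2/d_i^2$ in all dimensions by Dirac methods.
* Gromov [G] related such bounds to Dirichlet eigenvalues through torus stabilisation, with boxes and balls as model cases.

Bunke–Ludewig, Engel–Wulff and Hochs–de Kok have developed coarse index theorems for noncompact hypersurfaces. That is a different direction, which is not pursued here.

On the existence side, let $G$ be a connected Lie group with non-abelian maximal compact subgroup $K$. Extending Lawson and Yau [LY], Theorem 1.4 of [GHM] gives an invariant metric of uniformly positive scalar curvature on $G\times_KN$. It assumes that $K$ acts effectively, that $N^K$ is compact, and that $N$ has an invariant metric with bounded geometry and no shrinking orbits.

### 1.2 New results

Let $\Omega\subset\mathbb R^k$ be open and convex, and let $f:X\to\Omega$ be a smooth invariant $G$-proper map on a spin $G$-manifold. Its regular fibres, normally framed by $df$, are cocompact spin $G$-manifolds. They all have the same index (Corollary 2.3), which we denote by $\alpha_G(f)$. Let $\lambda_1(\Omega)$ be the bottom of the Dirichlet spectrum of $\Omega$.

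**Theorem A.** *Let $X$ be a spin $G$-manifold of dimension $n\ge2$, and let $\Omega_i\subset\mathbb R^{k_i}$ be open and convex. Let*
$$f=(f_1,\dots,f_l):X\to\Omega_1\times\dots\times\Omega_l$$
*be smooth, invariant and $G$-proper, with $\|df_i\|\le1$ for each $i$. If $\alpha_G(f)\neq0$, then*
$$\inf_X\mathrm{scal}\le\frac{4(n-1)}n\sum_{i=1}^l\lambda_1(\Omega_i).$$

Taking intervals gives the band and cube inequalities, in their Lipschitz-map form, for all proper actions. Already for $l=1$, the theorem is optimal in three senses (§3.4):

1. The factor $4(n-1)/n$ cannot be lowered, for any dimension $n$ and codimension $1\le k\le n$.
2. For no bounded convex $\Omega$ can $\lambda_1(\Omega)$ be replaced by a smaller number independent of $n$.
3. For every bounded, connected, smooth, nonconvex $\Omega$, the inequality fails in large dimensions.

The next theorem strengthens [GHM, Theorem 1.2] directly. Part (1) removes completeness, and part (2) removes positivity.

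**Theorem B.** *Let $M$ be a spin $G$-manifold of dimension $n\geq2$ with $\mathrm{scal}\ge0$.*

1. *Let $f:M\to(-b,b)$ be smooth, invariant and $G$-proper, with $|df|\le1$. Suppose $\mathrm{scal}\ge\frac{4(n-1)}n\omega^2$ on $\{|f|\le a\}$, where $a,\omega>0$ and $\omega a<\pi/2$. If*
$$b>a+\omega^{-1}\cot(\omega a),$$
*then $\alpha_G(f)=0$. This threshold is sharp.*
2. *Suppose that $M=M_-\cup_HM_+$ is complete, $M/G$ is connected, $H$ is cocompact and $\alpha_G(H)\ne0$. Then $M$ is equivariantly isometric to $N\times\mathbb R$, where $N$ is cocompact and Ricci-flat and $G$ acts trivially on $\mathbb R$.*

Thus, for complete $M$ with $M/G$ connected and $\mathrm{scal}\geq 0$, nonzero Ricci curvature at a single point forces $\alpha_G(H)=0$. Applying this over each component of $M/G$ recovers [GHM, Theorem 1.2].

**Theorem C.** *Let $K$ be a compact subgroup of a Lie group $G$, with identity component $K_0$. Let $N$ be a connected $K$-manifold on which $[K_0,K_0]$ acts nontrivially. For every continuous invariant function $\sigma$ on $G\times_KN$, there is a complete invariant metric on $G\times_KN$ with $\mathrm{scal}>\sigma$.*

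This removes bounded geometry, the condition on shrinking orbits, and compactness of $N^K$ from [GHM, Theorem 1.4].

To my knowledge, Theorem A for general convex domains is new even for trivial $G$. Theorem B is new for general proper actions, and Theorem C is new for noncompact $N$ even when $G=K$. These comparisons rest on my recollection of the literature, which I could not search.

## 2. A Callias index theorem in arbitrary codimension

### 2.1 Hilbert modules

Fix a left Haar measure on $G$, with modular function $\Delta_G$. Fix a smooth cutoff function $\mathfrak c\ge0$ on $X$. Thus $\int_G\mathfrak c(\gamma^{-1}x)\,d\gamma=1$, and $\operatorname{supp}\mathfrak c$ meets each closed cocompact set in a compact set.

For an equivariant Euclidean bundle $V$, let $\mathcal E$ be the usual Hilbert $A$-module [GHM, §3.1]. It is the completion of $C_c(X;V)$ for
$$\langle s,t\rangle(\gamma)=\Delta_G(\gamma)^{-1/2}(s,\gamma t)_{L^2},\qquad s\cdot b=\int_G(\gamma s)\,b(\gamma^{-1})\Delta_G(\gamma)^{-1/2}d\gamma .$$
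The $L^1(G)$-norm dominates the norm of $A$. So properness gives
$$\|s\|\le C_L\|s\|_\infty\quad\text{for $s$ supported in a compact set }L.\tag{2.1}$$

Given a unit vector $v$ in a unitary representation $\pi$ of $G$, put
$$\tilde s(x)=\int_G\Delta_G(\gamma)^{-1/2}(\gamma s)(x)\otimes\pi(\gamma)v\,d\gamma .$$
Changes of variables in the Haar integrals give
$$(v,\pi(\langle s,t\rangle)v)=\int_X\mathfrak c\,(\tilde s,\tilde t),\qquad|\tilde s|^2(\gamma^{-1}x)=\Delta_G(\gamma)|\tilde s|^2(x).\tag{2.2}$$
The map $s\mapsto\tilde s$ intertwines invariant differential operators.

For invariant operators, $L_1\ge L_2$ will mean that $\langle s,L_1s\rangle\ge\langle s,L_2s\rangle$ in $A$ for all $s\in C_c^\infty$. The formal adjoint of an invariant differential operator $T$ is also its adjoint for $\langle\cdot,\cdot\rangle$ on $C_c^\infty$. Hence $T^*T\ge0$. By taking square roots, pointwise inequalities between continuous invariant symmetric endomorphisms also hold in this sense. In particular, bounded invariant bundle maps are bounded and adjointable.

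**Lemma 2.1.** *Let $X$ be complete, and let $B$ be an invariant Dirac operator plus a smooth invariant symmetric endomorphism. The closure of $B|_{C_c^\infty}$ is regular and self-adjoint on $\mathcal E$. If $\phi$ is a smooth invariant function with cocompact support, then $\phi(1\pm iB)^{-1}$ is compact.*

*Proof.* We complexify and follow Chernoff's method. By [Ch], the wave group $e^{itB}$ on $L^2$ has unit propagation speed, and $t\mapsto e^{itB}s$ is a smooth path in $C_c^\infty$ for $s\in C_c^\infty$. The wave group commutes with $G$, so it preserves $\langle\cdot,\cdot\rangle$. By (2.1), it extends to a strongly continuous unitary group on $\mathcal E$. As $T\to\infty$,
$$(1\mp iB)\int_0^Te^{-t}e^{\pm itB}s\,dt=s-e^{-T}e^{\pm iTB}s\longrightarrow s .$$
So $1\pm iB$ have dense range, which proves the first claim [La, Chapter 9].

The same formula shows that the resolvents are norm limits of operators $T_h=\int h(t)e^{itB}dt$ with $h\in C_c^\infty(\mathbb R)$. By elliptic regularity, $\phi T_h$ has a smooth invariant kernel $\mathcal K$ of finite propagation. Then $\mathfrak c(x)\mathcal K(x,y)$ is smooth and compactly supported.

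Using Fourier series in charts, write this kernel as $\sum_js_j(x)t_j(y)^*$, with all supports in one compact set and $\sum_j\|s_j\|_\infty\|t_j\|_\infty<\infty$. Averaging over $G$ gives
$$\phi T_h=\sum_js_j\langle t_j,\cdot\rangle .$$
This series of rank-one operators converges in norm by (2.1). ∎

By the resolvent identity, the lemma persists for bounded self-adjoint perturbations of direct sums of such operators.

Let $Cl_{p,q}$ have anticommuting odd generators $e_1,\dots,e_p$ (skew-adjoint, of square $-1$) and $\hat e_1,\dots,\hat e_q$ (self-adjoint, of square $1$). Suppose $\mathcal E$ is graded and has a compatible right $Cl_{p,q}$-action, so that it is a Hilbert $A\otimes Cl_{p,q}$-module. Suppose $B$ is odd and Clifford-linear.

Call $B$ *coercive at infinity* if $B^2\ge c_0-\phi$, with $c_0>0$ and $\phi$ as in the lemma. For real $h\in C_c(-\sqrt{c_0},\sqrt{c_0})$, there is then $\delta>0$ with
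$$\delta h(B)^2\le h(B)(c_0-B^2)h(B)\le h(B)\phi h(B).$$
So $h(B)$ is compact. Choose a continuous odd function $\nu$ equal to $1$ on $[\sqrt{c_0}/2,\infty)$, and define
$$\operatorname{ind}B=[\mathcal E,\nu(B)]\in KKO(\mathbb R,A\otimes Cl_{p,q})=KO_{p-q}(A).$$
For the Dirac operator of a cocompact $H$, this is $\alpha_G(H)$. We use two standard properties.

* **(I1)** If $\|Bs\|\ge\delta\|s\|$ on a core, for some $\delta>0$, then $B$ is invertible and its index is zero.
* **(I2)** The index is constant along norm-continuous paths of bounded perturbations that are coercive at infinity with a common $c_0$. Indeed, $\nu(B)$ then varies continuously in norm.

### 2.2 The index theorem

Let $X$ be a complete spin $G$-manifold of dimension $n$. Put
$$V=P_{\rm Spin}(X)\times_{{\rm Spin}(n)}Cl_{n,k},$$
with Clifford multiplication $c$ and Dirac operator $D$. For $y\in\mathbb R^k$, left multiplication by $\sum y_j\hat e_j$ is a parallel odd symmetric endomorphism $\hat c(y)$ that anticommutes with $c$.

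For a smooth invariant map $\Phi:X\to\mathbb R^k$, set $B_\Phi=D+\hat c(\Phi)$. Vector-valued potentials of this kind are used in [WXY]. Write $|\cdot|_1$ for the trace norm, that is, the sum of the singular values. A singular value decomposition of $d\Phi$ gives
$$B_\Phi^2=D^2+|\Phi|^2+\sum_ic(e_i)\hat c(d\Phi(e_i))\ \ge\ D^2+|\Phi|^2-|d\Phi|_1.\tag{2.3}$$

Call $\Phi$ *admissible* if $\Phi$ and $d\Phi$ are bounded and
$$\ell(\Phi):=\liminf_{x\to\infty\text{ in }X/G}|\Phi(x)|>0.$$
Here $\ell(\Phi)=\infty$ if $X/G$ is compact. By (2.3) and (I2), the class $I(\Phi)=\operatorname{ind}B_{t\Phi}$ is defined and independent of $t$ for large $t$. Letting $t$ range over $[1,\infty)$ shows that
$$I(\Phi)=\operatorname{ind}B_\Phi\quad\text{if }|\Phi|^2-|d\Phi|_1\ge c_0>0\text{ outside a cocompact set}.\tag{2.4}$$

**Theorem 2.2.** *If $\Phi$ is admissible and $y$ is a regular value with $|y|<\ell(\Phi)$, then $I(\Phi)=\alpha_G(\Phi^{-1}(y))$.*

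*Proof.* **Step 1: $I(\Phi)$ depends only on the data near $\Phi^{-1}(0)$.** This is a relative index argument in the spirit of Gromov–Lawson and Bunke.

Suppose two admissible pairs $(X_i,\Phi_i)$ are isomorphic on invariant neighbourhoods of their zero sets. Choose a smooth invariant function $\phi$, cocompactly supported in the common neighbourhood and equal to $1$ on the zero set. On $\mathcal E_1\oplus\mathcal E_2^{\rm op}$, where "op" reverses the grading, consider
$$\mathbf B_\sigma=\begin{pmatrix}B_{t\Phi_1}&\sigma\phi\\ \sigma\phi&-B_{t\Phi_2}\end{pmatrix},\qquad0\le\sigma\le t.$$
The off-diagonal entries of $\mathbf B_\sigma^2$ are $\pm\sigma c(d\phi)$. So $\mathbf B_\sigma^2$ is bounded below by the diagonal operator with entries
$$t^2|\Phi_i|^2+\sigma^2\phi^2-t|d\Phi_i|_1-\sigma|d\phi|.$$
The functions $|\Phi_i|^2+\phi^2$ have positive lower bounds. For large $t$, the path is therefore uniformly coercive at infinity, and $\mathbf B_t$ is invertible. Hence $I(\Phi_1)-I(\Phi_2)=\operatorname{ind}\mathbf B_0=0$.

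**Step 2: the product case.** Let $X=H\times\mathbb R^k$ with $H$ cocompact, and let $\Phi_0(z)=(h(z_1),\dots,h(z_k))$. Here $h$ is smooth, odd and nondecreasing, equals the identity near $0$, and is constant near $\pm\infty$. Then
$$\mathcal E=\mathcal E_H\hat\otimes L^2(\mathbb R^k;Cl_{k,k}),\qquad B_{t\Phi_0}=D_H\hat\otimes1+1\hat\otimes b,$$
where $b=\sum_jb_j$ and $b_j=e_j\partial_j+th(z_j)\hat e_j$.

The $b_j$ anticommute, so $\|b\psi\|^2=\sum\|b_j\psi\|^2$. Thus $\ker b$ consists of the $L^2$ solutions of the equations $\partial_j\psi=th(z_j)e_j\hat e_j\psi$. The $e_j\hat e_j$ are commuting self-adjoint involutions, so
$$\ker b=\exp\Big(-t\sum_j\int_0^{z_j}h\Big)\cdot P\,Cl_{k,k},\qquad P=\prod_j\tfrac12(1-e_j\hat e_j).$$
The element $P$ is an even rank-one projection in $Cl_{k,k}\cong M_{2^k}(\mathbb R)$. So $P\,Cl_{k,k}$ is a graded Morita equivalence between $\mathbb R$ and $Cl_{k,k}$. We use it to fix the identification of $KKO(\mathbb R,A\otimes Cl_{n,k})$ with $KO_{n-k}(A)$.

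The summand $\mathcal E_H\hat\otimes\ker b$ reduces $B_{t\Phi_0}$ and contributes $\alpha_G(H)$. For large $t$, the operator $b$ is Fredholm by (2.3). On the complementary summand we therefore have $B_{t\Phi_0}^2=D_H^2\otimes1+1\otimes b^2\ge\delta>0$. Hence $I(\Phi_0)=\alpha_G(H)$.

**Step 3: the general case.** By (I2), $I(\Phi-z)$ is independent of $z$ for $|z|<\ell(\Phi)$. Over this ball, $\Phi$ is $G$-proper. Put $H=\Phi^{-1}(y)$. For a small ball $U$ about $y$, horizontal lifting of radial paths gives an equivariant trivialisation $\Phi^{-1}(U)\cong H\times U$.

Choose $y'\in U\setminus\{y\}$. Change the metric $g$ on a cocompact set disjoint from $\Phi^{-1}(y')$, obtaining an invariant metric $g'$ that is a product near $H\times\{y\}$. Steps 1 and 2 give
$$I_g(\Phi)=I_g(\Phi-y')=I_{g'}(\Phi-y')=I_{g'}(\Phi-y)=I(\Phi_0)=\alpha_G(H).\qquad∎$$

An invariant metric is complete if it admits an invariant $G$-proper map to $\mathbb R^k$ with bounded differential. Indeed, a Cauchy sequence then stays in a cocompact set, and closed balls of some fixed radius centred in that set are compact.

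**Corollary 2.3.** *The class $\alpha_G(f)$ of §1.2 does not depend on the regular value.*

*Proof.* Compose $f$ with an orientation-preserving diffeomorphism $\Omega\to\mathbb R^k$ to obtain $F$. This changes the framing of each regular fibre by a constant matrix of positive determinant, and so preserves its spin structure. Apply Theorem 2.2 to the complete metric $g+F^*g_{\rm eucl}$ and to $\Phi=F/\sqrt{1+|F|^2}$. ∎

## 3. The sharp inequalities

Put $\kappa=\frac n{4(n-1)}\mathrm{scal}$. The twistor operator $\mathcal P_v=\nabla_v+\frac1nc(v)D$ satisfies $\nabla^*\nabla=\mathcal P^*\mathcal P+\frac1nD^2$. Together with the Lichnerowicz formula $D^2=\nabla^*\nabla+\mathrm{scal}/4$, this gives Friedrich's inequality
$$D^2=\tfrac n{n-1}\mathcal P^*\mathcal P+\kappa\ge\kappa.\tag{3.1}$$

### 3.1 An inequality on incomplete manifolds

**Proposition 3.1.** *Let $X$ be a spin $G$-manifold of dimension $n\ge2$. Let $F:X\to\mathbb R^k$ be smooth, invariant and $G$-proper, with $\alpha_G(F)\ne0$. If $p:=|dF|_1-|F|^2$ is bounded above, then $\inf_X(\kappa-p)\le0$.*

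*Proof.* Suppose $\kappa-p\ge2\epsilon>0$. Choose $\lambda>0$ with $p\le\lambda$, and put
$$\mu=\lambda+\epsilon,\qquad r=|F|,\qquad t(r)=\frac1{\sqrt\lambda}\arctan\frac r{\sqrt\lambda},\qquad T=\frac\pi{2\sqrt\mu}.$$
Since $\mu>\lambda$, there is a finite $a$ with $t(a)=T$.

*Completing the metric.* Replace $g$ by $g+\zeta(r)F^*g_{\rm eucl}$, where $\zeta\ge0$ is smooth, vanishes on $[0,a+1]$ and equals $1$ on $[a+2,\infty)$. In the new metric, $|dF|_1\le C$ for some constant $C$. So the new metric is complete. We use $\kappa$ and $p$ only on $\{r\le a+1\}$, where the metric is unchanged.

Choose smooth functions $\eta_1,\eta_2$ of $r$ with $\eta_1^2+\eta_2^2=1$, such that $\eta_1=1$ for $r\le a$ and $\eta_1=0$ for $r\ge a+1$. The IMS localisation identity and (3.1) give
$$D^2=\sum_i\eta_iD^2\eta_i-\sum_i|d\eta_i|^2\ \ge\ \kappa_1:=\eta_1^2\kappa-\sum_i|d\eta_i|^2.\tag{3.2}$$
The function $\kappa_1$ is bounded, and it equals $\kappa$ on $\{r\le a\}$.

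*The potential.* We adapt the tangent profiles of [C2, Z2]. For small $\delta>0$, choose a smooth function $\tau$ with $0\le\tau'\le1$, such that $\tau(t)=t$ for $t\le T-2\delta$ and $\tau$ is constant for $t\ge T-\delta$. Set
$$R(r)=\sqrt\mu\tan\big(\sqrt\mu\,\tau(t(r))\big),\qquad\Phi=\frac{R(r)}rF.$$
Near $0$ the function $R$ is odd and analytic, so $\Phi$ is smooth. The derivative of the map $y\mapsto R(|y|)y/|y|$ is symmetric, with eigenvalues among $R'$ and $R/r$. Hence
$$|d\Phi|_1\le\max(R',R/r)\,|dF|_1,\qquad R'=\tau'\,\frac{R^2+\mu}{r^2+\lambda}.\tag{3.3}$$
In particular, $\Phi$ is admissible.

Where $t\le T-2\delta$, we have $R'\ge R/r\ge1$. The second inequality holds because $r=\sqrt\lambda\tan(\sqrt\lambda t)$ and $\mu>\lambda$. The first is equivalent to
$$\frac{2\sqrt\mu}{\sin(2\sqrt\mu\,t)}\ge\frac{2\sqrt\lambda}{\sin(2\sqrt\lambda\,t)},$$
which holds because $x/\sin x$ increases on $(0,\pi)$.

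*The estimate.* First consider a point where $R'\ge\max(1,R/r)$. There $r<a$, and (3.3) gives
$$|d\Phi|_1\le R'(r^2+\lambda)-R'(\lambda-p)\le R^2+\mu-(\lambda-p)=|\Phi|^2+p+\epsilon .$$
So $\kappa_1+|\Phi|^2-|d\Phi|_1\ge\epsilon$ at that point.

At every other point, $t>T-2\delta$. For small $\delta$ we then have
$$r\ge a/2,\qquad R\ge\sqrt\mu\cot(2\sqrt\mu\,\delta),\qquad|d\Phi|_1\le C(1+2R/a).$$
Neither $C$ nor $\kappa_1$ depends on $\delta$. Taking $\delta$ small therefore gives $|\Phi|^2-|d\Phi|_1\ge\sup|\kappa_1|+\epsilon$ at all these points, which include $\{r\ge a\}$.

By (2.3) and (3.2), $B_\Phi^2\ge\epsilon$. So $I(\Phi)=0$ by (2.4) and (I1). But the fibres of $\Phi$ over small regular values are regular fibres of $F$, with the same spin structures. Theorem 2.2 gives $\alpha_G(F)=0$, a contradiction. ∎

### 3.2 Proof of Theorem A

We may assume that each $\Omega_i$ is bounded. Otherwise, intersect it with large balls, restrict $f$ to the preimage, and pass to the limit in $\lambda_1$.

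Let $u_i>0$ be the first Dirichlet eigenfunction of $\Omega_i$. It is smooth inside and tends to zero at the boundary. Brascamp and Lieb [BL] proved that the first Dirichlet eigenfunction of a bounded convex domain is log-concave. So $W_i=-\log u_i$ is convex, and the trace norm of its Hessian equals its trace:
$$|\operatorname{Hess}W_i|_1=\Delta W_i=|\nabla W_i|^2+\lambda_1(\Omega_i).$$
Put $W=\sum W_i$ on $\Omega=\prod\Omega_i$, and let $F=(\nabla W)\circ f$. Then
$$|dF|_1\le\sum_i\big(|\operatorname{Hess}W_i|_1\circ f_i\big)\,\|df_i\|\le|F|^2+\sum_i\lambda_1(\Omega_i).\tag{3.4}$$

Fix $x_0\in\Omega$. Convexity gives $W(x)-W(x_0)\le\operatorname{diam}(\Omega)|\nabla W(x)|$. Since $W\to\infty$ at $\partial\Omega$, the map $\nabla W:\Omega\to\mathbb R^k$ is proper. Thus $F$ is $G$-proper.

By Sard's theorem, choose a common regular value $y$ of $\nabla W$ and $F$. The set $(\nabla W)^{-1}(y)$ consists of the minimisers of $W-\langle y,\cdot\rangle$. It is nonempty, convex and discrete, so it is a single point $x$. The Hessian of $W$ at $x$ is positive definite. Hence $x$ is a regular value of $f$, and $F^{-1}(y)=f^{-1}(x)$ as spin $G$-manifolds.

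So $\alpha_G(F)=\alpha_G(f)\ne0$. Proposition 3.1 and (3.4) give $\inf\kappa\le\sum_i\lambda_1(\Omega_i)$. ∎

### 3.3 Proof of Theorem B(1)

Let $0<\theta<1$. Let $v$ be smooth, even and supported in $[-a,a]$, with $0\le v\le\omega^2$ and $v(0)>0$. Let $h$ be the odd solution of
$$h'=\theta(h^2+v),\qquad h(0)=0.$$
It blows up at $\pm b'$, where $b'=a+1/(\theta h(a))$. As $\theta\to1$ and $v\to\omega^2\mathbf 1_{[-a,a]}$ in $L^1$, we have $h(a)\to\omega\tan(\omega a)$. So we can arrange that $b'<b$.

The function $h$ is a diffeomorphism $(-b',b')\to\mathbb R$. On $\{|f|<b'\}$, the map $F=h\circ f$ is therefore $G$-proper, with $\alpha_G(F)=\alpha_G(f)$. It satisfies $|dF|-F^2\le\omega^2$. Since $\kappa\ge v\circ f$,
$$\kappa+F^2-|dF|\ge(1-\theta)(v+h^2)\circ f.$$
The right side has a positive lower bound. Proposition 3.1 forces $\alpha_G(f)=0$. Sharpness is shown next. ∎

### 3.4 Sharpness

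Given a metric $g_0\ge g_{\rm eucl}$ and a function $u>0$ on a domain $\Omega$, equip $\Omega\times\mathbb R^m$ with $g_0+u^{4/(m+1)}g_{\rm eucl}$. This is the stabilisation used in [G]. The warped product formula gives
$$\mathrm{scal}=\mathrm{scal}_{g_0}-\frac{4m}{m+1}\frac{\Delta_{g_0}u}u.\tag{3.5}$$
Let $\mathbb Z^m$ act by translations. The projection to $\Omega$ is $\mathbb Z^m$-proper, with differential of norm at most $1$. The index of each fibre is the Rosenberg index of the torus $T^m$, which is nonzero. We take $g_0=g_{\rm eucl}$ except in the last example.

*The dimensional factor.* Take $J=(-\pi/2,\pi/2)$, $m=n-1$ and $u=C\cos(\theta x)$, with $0<\theta<1$ and $C$ so large that $u\ge1$ on $J$. Then $\mathrm{scal}=\frac{4(n-1)}n\theta^2$. Project to $J\times\mathbb R^{k-1}$, which has $\lambda_1=1$, and let $\mathbb Z^{n-k}$ act on the remaining coordinates. The hypotheses of Theorem A hold. Now let $\theta\to1$.

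*The eigenvalue.* Let $u$ be the first eigenfunction of a bounded convex $\Omega$. Then $\mathrm{scal}=\frac{4m}{m+1}\lambda_1(\Omega)$, which tends to $4\lambda_1(\Omega)$ as $m\to\infty$. For an interval this gives equality in every dimension. For a fixed bounded domain with $k\ge2$, I claim sharpness only in this limit.

*The threshold in Theorem B(1).* Let $b$ be below the threshold. Choose a smooth even $v\ge\omega^2\mathbf 1_{[-a,a]}$ so close to this step function in $L^1$ that the solution of $u''=-vu$, $u(0)=1$, $u'(0)=0$ is positive on $(-b,b)$. With $m=n-1$, (3.5) gives $\kappa=v$, while the index is nonzero.

*Convexity.* Let $\Omega$ be bounded, connected, smooth and nonconvex. Let $u=e^{-W}$ be its $L^2$-normalised first eigenfunction.

Suppose that $\operatorname{Hess}W\ge0$ everywhere. On each segment in $\Omega$, the function $W$ is then bounded by its larger endpoint value. Since sublevel sets of $W$ are compact, the set of pairs joined by a segment in $\Omega$ is closed in $\Omega\times\Omega$. It is also open and nonempty, which contradicts nonconvexity.

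Hence there is a smooth compactly supported symmetric tensor $q\ge0$ with $\int\langle q,\operatorname{Hess}W\rangle u^2<0$. Put $g_t=g_{\rm eucl}+tq$, and let $\Lambda(t)$ be the first Dirichlet eigenvalue of $-4\Delta_{g_t}+\mathrm{scal}_{g_t}$. The first variation formula [P, §1] reads
$$\Lambda'(0)=-2\int_\Omega\langle q,\operatorname{Hess}W\rangle u^2>0.$$
Fix a small $t>0$ with $\Lambda(t)>4\lambda_1(\Omega)$. Using $g_t$ and the corresponding positive eigenfunction in (3.5) gives
$$\mathrm{scal}=\frac{m\Lambda(t)+\mathrm{scal}_{g_t}}{m+1}.$$
For large $m$, its infimum exceeds $4\lambda_1(\Omega)$.

## 4. Rigidity: proof of Theorem B(2)

Choose a smooth invariant function $\chi:M\to[-1,1]$ with regular zero set $H$, equal to $\pm1$ on $M_\pm\setminus Z$ for a closed cocompact neighbourhood $Z$ of $H$. By Theorem 2.2 and (2.4),
$$\operatorname{ind}B_{\epsilon\chi}=\alpha_G(H)\ne0\qquad\text{for all }\epsilon>0.$$

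Neither $M_+$ nor $M_-$ is cocompact. Otherwise $\chi$ would equal one of the constants $\pm1$ outside a cocompact set, and the linear homotopy to that constant would make the index zero.

**Step 1: almost parallel spinors.** Let $0<\epsilon<1$. By (I1), there is $s\in C_c^\infty$ with $\|s\|=1$ and $\|B_{\epsilon\chi}s\|\le\epsilon^2$. Choose a state on the complexification of $A$ with value $1$ on $\langle s,s\rangle$. Let $\psi=\tilde s$ be the section associated with its GNS vector. By (2.2), $\int\mathfrak c|\psi|^2=1$.

Since $\mathrm{scal}\ge0$, we have $B_{\epsilon\chi}^2\ge\nabla^*\nabla+\epsilon^2\chi^2-\epsilon|d\chi|$. Applying the state gives
$$\epsilon^4\ge\int_M\mathfrak c|\nabla\psi|^2+\epsilon^2-C\epsilon\int_Z\mathfrak c|\psi|^2,\qquad C=1+\sup|d\chi|.$$
Because $\epsilon^4<\epsilon^2$, the last integral is positive. Rescaling $\psi$ gives a smooth spinor $\psi_\epsilon$, with coefficients in a Hilbert space, such that
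$$\int_Z\mathfrak c|\psi_\epsilon|^2=1,\qquad\int_M\mathfrak c|\nabla\psi_\epsilon|^2\le C\epsilon.\tag{4.1}$$

Every compact set is covered by finitely many translates of $\{\mathfrak c>0\}$. The second identity in (2.2), applied to $\nabla s$, therefore shows that $|\nabla\psi_\epsilon|\to0$ in $L^2_{\rm loc}$ as $\epsilon\to0$.

Fix a component $M_0$ of $M$. The Kato and Poincaré inequalities give constants $a_\epsilon\ge0$ with $|\psi_\epsilon|-a_\epsilon\to0$ in $L^2_{\rm loc}(M_0)$. Every other component is a translate of $M_0$. By (2.2), the same statement holds there with $a_\epsilon$ multiplied by a fixed positive number. Since $Z\cap\operatorname{supp}\mathfrak c$ is compact, the normalisation in (4.1) implies that $a_\epsilon\to a_0\in(0,\infty)$.

**Step 2: $M$ is Ricci-flat.** Let $w$ be a smooth compactly supported vector field on $M_0$. The spinorial Ricci identity is, up to the sign convention for curvature,
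$$\sum_ic(e_i)\big(\nabla^2_{e_i,w}-\nabla^2_{w,e_i}\big)\psi_\epsilon=\tfrac12c(\operatorname{Ric}w)\psi_\epsilon .$$
Pair it with $c(\operatorname{Ric}w)\psi_\epsilon$ and integrate by parts once. This gives
$$\int|\operatorname{Ric}w|^2|\psi_\epsilon|^2\le C_w\int_{\operatorname{supp}w}|\nabla\psi_\epsilon|\big(|\psi_\epsilon|+|\nabla\psi_\epsilon|\big),$$
with $C_w$ independent of $\epsilon$ and of the coefficient space. In the limit, $a_0^2\int|\operatorname{Ric}w|^2=0$. Hence $\operatorname{Ric}=0$.

**Step 3: equivariant splitting.** Closed bounded neighbourhoods of $H$ are cocompact, by completeness. So there are points $x_j^\pm\in M_\pm$ whose distances to $H$ tend to infinity.

A shortest geodesic between the orbits $Gx_j^-$ and $Gx_j^+$ crosses $H$. Translate it so that a crossing point lies in a fixed compact set, and pass to a convergent subsequence. The limit is a unit-speed geodesic $\beta:\mathbb R\to M$ with
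$$d(\beta(s),\gamma\beta(t))\ge|s-t|\qquad(\gamma\in G,\ s,t\in\mathbb R).\tag{4.2}$$
In particular, $\beta$ is a line. We may assume that it lies in $M_0$.

By the Cheeger–Gromoll theorem [CG], a complete connected manifold with $\operatorname{Ric}\ge0$ splits isometrically along any line. So $M_0=N_0\times\mathbb R$, with $\beta(t)=(x_0,t)$. Let $z$ be the $\mathbb R$-coordinate.

Suppose $\gamma$ preserves $M_0$. As $s\to\pm\infty$,
$$d(\beta(s),\gamma\beta(t))=|s-z(\gamma\beta(t))|+o(1).$$
Using both limits in (4.2) gives $z(\gamma\beta(t))=t$. The functions $z\circ\gamma$ and $z$ have parallel unit gradients, and both equal $t$ along $\beta$. So they coincide.

Thus $z$ extends to an invariant function on $M$ with parallel unit gradient. Its gradient flow gives an equivariant isometry $M\cong N\times\mathbb R$, where $N=z^{-1}(0)$ is Ricci-flat.

Finally, $H/G$ lies in $L\times[-T,T]$ for some compact $L\subset N/G$ and some $T$. If the connected space $N/G$ were noncompact, the complement of $L\times[-T,T]$ in $(N/G)\times\mathbb R$ would be connected. It would lie on one side of $H/G$, making the other side compact. We excluded this above, so $N$ is cocompact. ∎

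## 5. Existence: proof of Theorem C

We shrink orbits as in Lawson–Yau [LY], but with a variable scale. Cavenaghi, e Silva and Sperança [CSS] observed that on compact manifolds this Cheeger deformation suffices even near fixed points.

The group $S=[K_0,K_0]$ is compact, connected, semisimple and normal in $K$. Let $Q$ be its bi-invariant metric given by minus the Killing form. Choose a left-invariant, right-$K$-invariant metric $g_G$ on $G$, and a complete $K$-invariant metric $g_N$ on $N$. For a smooth positive $K$-invariant function $\rho$ on $N$, consider the complete warped product
$$E=G\times N\times S,\qquad g_E=g_G+g_N+\rho^2Q.$$
The group $S\rtimes K$ acts freely and isometrically on $E$ by
$$s'\cdot(\gamma,x,s)=(\gamma,s'x,ss'^{-1}),\qquad k\cdot(\gamma,x,s)=(\gamma k^{-1},kx,ksk^{-1}).$$
The map $(\gamma,x,s)\mapsto[\gamma,sx]$ identifies the quotient with $G\times_KN$. The quotient metric $g_\rho$ is complete and $G$-invariant.

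**Lemma 5.1.** *For each compact $L\subset N$ there is $\delta>0$ with the following property. If $x\in L$ and $\rho+|d\rho|+|\nabla^2\rho|<\delta$ at $x$, then $\mathrm{scal}_{g_\rho}([e,x])\ge\delta\rho(x)^{-2}$.*

*Proof.* Suppose not. Then there are points $x_j\to x$ and functions $\rho_j$, with 2-jets at $x_j$ tending to zero, such that
$$\limsup_j\, r_j^2\,\mathrm{scal}_{g_{\rho_j}}([e,x_j])\le0,\qquad r_j:=\rho_j(x_j).$$

Identify $T_{(e,x_j,e)}E$ isometrically with $\mathfrak g\oplus T_{x_j}N\oplus(\mathfrak s,Q)$ by multiplying the last component by $r_j$. Write $Y^*$ for the Killing field on $N$ induced by $Y\in\mathfrak k$. The vertical space of the quotient map is
$$\mathsf V_j=\{(-Y,\ Y^*(x_j)+r_j^{-1}Z^*(x_j),\ -Z):Y\in\mathfrak k,\ Z\in\mathfrak s\}.\tag{5.1}$$

Let $(h_{j,a})_a$ be an orthonormal basis of $\mathsf H_j=\mathsf V_j^\perp$, with $\mathfrak s$-components $Z_{j,a}$. Pass to a subsequence along which these bases converge. Then $\mathsf H_j\to\mathsf H$ and $\mathsf V_j\to\mathsf V=\mathsf H^\perp$.

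By the warped product formulas, $r_j^2$ times the curvature tensor of $E$ equals that of $(S,Q)$, up to an error $O(r_j^2+r_j|\nabla^2\rho_j|+|d\rho_j|^2)$. O'Neill's submersion formula therefore gives
$$r_j^2\,\mathrm{scal}=\frac14\sum_{a,b}\big|[Z_{j,a},Z_{j,b}]\big|^2+\frac34r_j^2\sum_{a,b}\big|[h_{j,a},h_{j,b}]^{\rm vert}\big|^2+o(1).\tag{5.2}$$
Here $[\cdot,\cdot]^{\rm vert}$ is the vertical part of the bracket of horizontal extensions, which is a tensor. Both displayed terms are nonnegative, so both tend to zero.

*The first term forces $x$ to be fixed by $S$.* Since this term tends to zero, the projection $\mathfrak a$ of $\mathsf H$ to $\mathfrak s$ is abelian. Its orthogonal complement in $\mathfrak s$ is $\mathfrak b=\mathsf V\cap\mathfrak s$. By (5.1),
$$\mathfrak b=\{Z:\text{there are }Z_j\to Z\text{ in }\mathfrak s\text{ with }|Z_j^*(x_j)|=o(r_j)\}.$$
This is a subalgebra, because $|[Z,Z']^*|\le|\nabla Z^*||Z'^*|+|\nabla Z'^*||Z^*|$.

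Invariance of $Q$ now gives $[\mathfrak b,\mathfrak a]\subset\mathfrak a$. So $\mathfrak a$ is an abelian ideal of the semisimple algebra $\mathfrak s$. Hence $\mathfrak a=0$ and $\mathfrak b=\mathfrak s$. In particular, $S$ fixes $x$.

Counting dimensions gives
$$\mathsf V=\{(-Y,Y^*(x),Z):Y\in\mathfrak k,\ Z\in\mathfrak s\}.$$
This meets $T_xN$ trivially, so $\mathsf H$ projects onto $T_xN$.

*The second term then cannot tend to zero.* Choose $Z\in\mathfrak s$ with $Z^*\not\equiv0$. A nonzero Killing field on a connected manifold has nonzero 1-jet at every point. As $Z^*(x)=0$, the two-form $d(Z^{*\flat})$ is nonzero at $x$. Choose convergent sequences $h_j,h_j'\in\mathsf H_j$ whose limiting $T_xN$-components $v,v'$ satisfy $d(Z^{*\flat})(v,v')\ne0$.

Take $Z_j\to Z$ with $|Z_j^*(x_j)|=o(r_j)$. The vertical Killing field on $E$ generated by $Z_j$, through the action of $S$, has length $O(r_j)$ at $(e,x_j,e)$. Its dual one-form is
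$$\xi_j=Z_j^{*\flat}-\rho_j^2\zeta_j,$$
where $\zeta_j$ is the left-invariant form on $S$ that is $Q$-dual to $Z_j$. Since $\xi_j$ annihilates horizontal vectors,
$$|d\xi_j(h_j,h_j')|\le O(r_j)\,\big|[h_j,h_j']^{\rm vert}\big|\longrightarrow0,$$
because the second term of (5.2) tends to zero.

On the other hand,
$$d\xi_j=d(Z_j^{*\flat})-2\rho_j\,d\rho_j\wedge\zeta_j-\rho_j^2d\zeta_j.$$
The rescaled $\mathfrak s$-components of $h_j$ and $h_j'$ tend to zero, because $\mathfrak a=0$. So the last two terms tend to zero on $(h_j,h_j')$. Hence $d\xi_j(h_j,h_j')\to d(Z^{*\flat})(v,v')\ne0$, a contradiction. ∎

The conclusion of the lemma persists when $\delta$ is decreased. We can therefore choose a positive continuous function $\delta$ on $N$ such that the implication in the lemma holds at each $x$ with the constant $\delta(x)$. Decrease it further so that $\delta(x)^{-1}>\sigma([e,x])$.

Let $(\phi_i)_{i\ge1}$ be a smooth, locally finite, $K$-invariant partition of unity on $N$ with compact supports. Choose constants $\epsilon_i>0$ such that
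$$\epsilon_i\big(\phi_i+|d\phi_i|+|\nabla^2\phi_i|\big)<2^{-i}\delta\quad\text{on }N.$$
Then $\rho=\sum_i\epsilon_i\phi_i$ is smooth, positive and invariant, and $\rho+|d\rho|+|\nabla^2\rho|<\delta$. Consequently
$$\mathrm{scal}_{g_\rho}([e,x])\ge\delta(x)\rho(x)^{-2}>\delta(x)^{-1}>\sigma([e,x]).$$
By $G$-invariance, $\mathrm{scal}_{g_\rho}>\sigma$ everywhere. This proves Theorem C. ∎
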